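\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{{\mathbb M}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{\mathscr{H}^{n-1}}
\newcommand{\OM}{\Omega\smallsetminus M}

\title[Existence of quasistatic cohesive crack growth]
{A short existence proof for quasistatic cohesive crack growth
along a prescribed path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the existence theorem of Dal Maso and
Zanini for quasistatic cohesive cracks on a prescribed path, under the
original hypotheses. The internal variable is defined through a pointwise
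lower limit, and the energy balance is obtained by differentiating a monotone
function.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In this paper we give a new proof of the theorem of Dal Maso and Zanini
\cite[Theorem~3.10]{DMZ} on the existence of quasistatic evolutions for a
cohesive crack confined to a given surface. No hypothesis is added: the bulk
energy is only quasiconvex, the cohesive energy is only lower semicontinuous
and may be infinite, and the data are only absolutely continuous in time.

The unknowns are a deformation $u(t)$ and an internal variable $\gamma(t)$,
which increases with time and dominates the cohesive energy density
$\phi([u(t)])$ of the current opening. The usual time discretization (see
\cite{FMa}, \cite{MR}) produces approximations $(u_k(t),\gamma_k(t))$. The
energy bounds $\gamma_k(t)$ only in $L^1$, and even weak convergence would not
suffice to pass to the limit in the minimality condition. For this purpose
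\cite{DMZ} introduces the $\sigma^p_\varphi$-convergence and proves for it a
compactness theorem, a Helly theorem, and two semicontinuity lemmas. Cagnetti
and Toader \cite{CT} recovered the result, with a better convergence of the
approximations, by means of Young measures and of a Helly theorem for them.
Their method was applied to a model with fatigue in \cite{CLO}. Yet another
convergence of internal variables is used in \cite{CF}, for a scalar model with
an activation threshold and a free crack path.

Our proof needs no convergence of $\gamma_k(t)$. We take for $u(t)$ a weak
cluster point of $u_k(t)$ and set, pointwise on the crack path,
\begin{equation*}
\gamma(t):=\phi([u(t)])\vee\liminf_{k\to\infty}\gamma_k(t).
\end{equation*}
Minimality and the upper energy estimate then follow from the Fatou lemma.
What is not evident is that $\gamma(t)$ increases with $t$. This is secured by
one preliminary application of the Arzel\`a--Ascoli theorem
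(Lemma~\ref{l:select}).

The proof of the energy balance is also shorter. In \cite{DMZ} it is referred
to the arguments of \cite{DFT}, which involve the approximation of Bochner
integrals by suitable Riemann sums. We observe instead that minimality makes
the energy increasing up to an absolutely continuous function, and we
differentiate it (Lemma~\ref{l:lower}; for a related use of difference
quotients see \cite[Section~6]{MS}). Apart from textbook analysis, the only
result we quote is the lower semicontinuity of quasiconvex integrals.

Several ingredients are borrowed. The discrete scheme is that of \cite{DMZ},
and so is the idea of combining the compactness of the openings with the Fatou
lemma. The choice of a time-dependent subsequence which realizes the upper
limit of the powers is due to Dal Maso, Francfort, and Toader \cite{DFT}. Our
estimate of that upper limit is a one-sided form of \cite[Lemma~4.11]{DFT} and
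\cite[Proposition~3.3]{FMi}.

\section{SETTING}\label{s:setting}

Let $\Omega\subset\RR^n$ be a bounded Lipschitz open set, and let
$\partial_0\Omega\subset\partial\Omega$ be a Borel set with
$\HH(\partial_0\Omega)>0$. The crack path is a compact oriented $C^1$
hypersurface with boundary $M\subset\Omega$, and $\OM$ is supposed to be
connected. Relations between functions on $M$ are understood $\HH$-a.e., the
norm of $L^1(M)$ is written $\|\cdot\|_{1,M}$, and $L^1(M)^+$ is the cone of
its nonnegative elements. The symbols $\vee$ and $\wedge$ stand for maximum and
minimum, and $c$, $C$ for positive constants which may change from line to
line.

Given $m\geq1$ and $1<p<\infty$, with conjugate exponent $q$, we put
\begin{equation*}
X:=W^{1,p}(\OM;\RR^m),\qquad
X_0:=\{z\in X: z=0\text{ on }\partial_0\Omega\}.
\end{equation*}
The opening $[u]$ of $u\in X$ is the difference of its traces on the two sides
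of~$M$.

The bulk energy is $\mathcal W(\nabla u)$, where
$\mathcal W(\Psi):=\int_{\OM}W(x,\Psi)\,dx$ and
$W\colon(\OM)\times\MM^{m\times n}\to\RR$ is a Carath\'eodory function with
the following properties:
\begin{itemize}
\item[$(W_1)$] each $W(x,\cdot)$ is quasiconvex and of class $C^1$;
\item[$(W_2)$] $a_0|\xi|^p-b_0(x)\leq W(x,\xi)\leq a_1|\xi|^p+b_1(x)$, with
constants $a_0,a_1>0$ and integrable functions $b_0,b_1\geq0$.
\end{itemize}
With $b:=1+b_0+b_1$, they imply the familiar bound
\begin{equation}\label{e:growth}
|\partial_\xi W(x,\xi)|^q\leq C\big(|\xi|^p+b(x)\big).
\end{equation}
Indeed, $W(x,\cdot)$ is convex in each entry of $\xi$. Hence each partial
derivative lies between the difference quotients with steps $\pm r$, where
$r^p=|\xi|^p+b(x)$, and these are bounded by $Cr^{p-1}$. Consequently
$\mathcal W$ is $C^1$ on $L^p(\OM;\MM^{m\times n})$ and Lipschitz on bounded
sets, with $\langle\partial\mathcal W(\Psi),\Phi\rangle
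=\int_{\OM}\partial_\xi W(x,\Psi){\,:\,}\Phi\,dx$.

The cohesive energy density is a Borel function
$\varphi\colon M\times\RR^m\to[0,+\infty]$ such that, for a.e.\ $x\in M$,
$\varphi(x,\cdot)$ is lower semicontinuous and $\varphi(x,0)=0$. We write
$\phi(w)(x):=\varphi(x,w(x))$. Thus
\begin{equation}\label{e:lsc}
w_k\to w\ \text{ a.e.\ on }M\quad\Longrightarrow\quad
\phi(w)\leq\liminf_{k\to\infty}\phi(w_k).
\end{equation}

The boundary deformation $\psi\colon[0,T]\to W^{1,p}(\Omega;\RR^m)$ and the
load $\mathscr L\colon[0,T]\to X'$ are absolutely continuous. Since these
spaces are reflexive, the set $D$ of times in $(0,T)$ at which both functions
are strongly differentiable has full measure, and $\psi$, $\mathscr L$ are
primitives of their derivatives $\dot\psi$, $\dot{\mathscr L}$.

We shall use three classical facts.
\begin{itemize}
\item[$(F_1)$] The linear map $u\mapsto[u]$ is compact from $X$ into
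$L^1(M;\RR^m)$, and $\|z\|_X\leq C\|\nabla z\|_p$ for $z\in X_0$.
\item[$(F_2)$] If $W$ is Carath\'eodory, quasiconvex in $\xi$, and
$-b_0\leq W\leq a_1|\xi|^p+b_1$, then $u\mapsto\mathcal W(\nabla u)$ is
sequentially weakly lower semicontinuous on $X$ (Acerbi and Fusco \cite{AF},
applied to $W+b_0$).
\item[$(F_3)$] An increasing function $F\colon[0,T]\to\RR$ has a.e.\ a
derivative $\dot F$, which is integrable, and
$\int_0^t\dot F\,ds\leq F(t)-F(0)$ for every $t$ (Lebesgue).
\end{itemize}
The first consists of the compact trace theorem and the Poincar\'e inequality.
Their usual proofs apply to the connected set $\OM$, because every point of
$M$ has a neighbourhood $U$ which is split into two Lipschitz domains by a
$C^1$ graph containing $M\cap U$.

\section{Quasistatic evolutions and their first properties}\label{s:def}

A pair $(u,\gamma)\in X\times L^1(M)^+$ is \emph{admissible} at time $t$ if
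$u-\psi(t)\in X_0$ and $\phi([u])\leq\gamma$. Its energy is
\begin{equation*}
\mathscr E(t)(u,\gamma):=\mathcal W(\nabla u)-\langle\mathscr L(t),u\rangle
+\|\gamma\|_{1,M}.
\end{equation*}
We recall the two definitions of \cite{DMZ}.

\begin{definition}
A pair $(u,\gamma)$, admissible at time $t$, is \emph{globally stable} at that
time if it minimizes $\mathscr E(t)$ among the admissible pairs $(v,\delta)$
with $\delta\geq\gamma$.
\end{definition}

\begin{definition}\label{d:evol}
A map $t\mapsto(u(t),\gamma(t))\in X\times L^1(M)^+$, defined on $[0,T]$, is an
\emph{irreversible quasistatic evolution} if
\begin{itemize}
\item[(a)] $(u(t),\gamma(t))$ is globally stable at time $t$, for each $t$;
\item[(b)] $\gamma(s)\leq\gamma(t)$ whenever $s\leq t$;
\item[(c)] $E(t):=\mathscr E(t)(u(t),\gamma(t))$ is absolutely continuous and,
for a.e.\ $t$,
\begin{equation*}
\dot E(t)=\langle\partial\mathcal W(\nabla u(t)),\nabla\dot\psi(t)\rangle
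-\langle\mathscr L(t),\dot\psi(t)\rangle
-\langle\dot{\mathscr L}(t),u(t)\rangle.
\end{equation*}
\end{itemize}
\end{definition}

It is convenient to work with $z=u-\psi(t)\in X_0$, which has the same opening
as $u$. For $z\in X_0$ let
\begin{equation*}
I(t,z):=\mathcal W(\nabla z+\nabla\psi(t))
-\langle\mathscr L(t),z+\psi(t)\rangle .
\end{equation*}
By $(F_2)$, $I(t,\cdot)$ is sequentially weakly lower semicontinuous. At every
$t\in D$ the function $I(\cdot,z)$ has the derivative
\begin{equation*}
P(t,z):=\langle\partial\mathcal W(\nabla z+\nabla\psi(t)),
\nabla\dot\psi(t)\rangle-\langle\mathscr L(t),\dot\psi(t)\rangle
-\langle\dot{\mathscr L}(t),z+\psi(t)\rangle ,
\end{equation*}
which we call the \emph{power}; we put $P(t,z):=0$ for $t\notin D$. The
equation in (c) now reads $\dot E(t)=P(t,z(t))$.

We write $(z,\gamma)\in S(t)$ when $(z+\psi(t),\gamma)$ is globally stable at
time $t$. For $(z,\gamma)\in X_0\times L^1(M)^+$ this means that
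$\phi([z])\leq\gamma$ and
\begin{equation}\label{e:stab}
I(t,z)+\|\gamma\|_{1,M}\leq I(t,v)+\|\delta\|_{1,M}
\end{equation}
for all $v\in X_0$ and $\delta\in L^1(M)^+$ with
$\delta\geq\gamma\vee\phi([v])$.

\begin{remark}\label{r:bounds}
As $\psi$ and $\mathscr L$ are bounded, $(W_2)$ and $(F_1)$ give
\begin{equation}\label{e:coerc}
I(t,z)\geq c\|z\|_X^p-C,\qquad I(t,0)\leq C,
\end{equation}
uniformly in $t$. Taking $(v,\delta)=(0,\gamma)$ in \eqref{e:stab}, we find a
closed ball $B\subset X_0$, independent of $t$, such that $z\in B$ whenever
$(z,\gamma)\in S(t)$. Moreover, for $z$ in any bounded set,
\begin{equation*}
|I(t,z)-I(s,z)|\leq C\big(\|\psi(t)-\psi(s)\|_X
+\|\mathscr L(t)-\mathscr L(s)\|_{X'}\big).
\end{equation*}
Hence $I(\cdot,z)$ is absolutely continuous for every $z\in X_0$, and there is
an integrable function $g\colon[0,T]\to[0,+\infty)$ such that
\begin{equation}\label{e:g}
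|I(t,z)-I(s,z)|\leq\int_s^t g\,dr,\qquad |P(t,z)|\leq g(t)
\end{equation}
for all $z\in B$ and $0\leq s\leq t\leq T$.
\end{remark}

Conditions (a) and (b) already contain half of (c). No measurability in time
is needed for this.

\begin{lemma}\label{l:lower}
Suppose that $(z(t),\gamma(t))\in S(t)$ for every $t$ and that
$t\mapsto\gamma(t)$ is increasing. Then $E(t)=I(t,z(t))+\|\gamma(t)\|_{1,M}$
has a.e.\ a derivative $\dot E$, which is integrable, and
\begin{equation*}
\int_0^t\dot E\,ds\leq E(t)-E(0)\ \text{ for every }t,\qquad
P(t,z(t))\leq\dot E(t)\ \text{ for a.e.\ }t.
\end{equation*}
\end{lemma}

\begin{proof}
For $s<t$ we may test the stability at time $s$ with $(z(t),\gamma(t))$. This
gives
\begin{equation*}
E(t)-E(s)\geq I(t,z(t))-I(s,z(t))\geq-\int_s^t g\,dr .
\end{equation*}
So $E(t)+\int_0^tg\,dr$ is increasing, and $(F_3)$ yields all assertions but
the last. For the last one, divide the first inequality by $t-s$ and let
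$s\uparrow t$, at any $t\in D$ where $E$ is differentiable.
\end{proof}

The result to be proved is the following.

\begin{theorem}[Dal Maso and Zanini]\label{t:main}
Every pair $(u_0,\gamma_0)\in X\times L^1(M)^+$ which is globally stable at
time $0$ is the initial value of an irreversible quasistatic evolution.
\end{theorem}

\section{Two tools}

The first lemma turns a cluster point into an a.e.\ limit of the whole
sequence, at the price of a small change of time. Its proof is the standard
proof of the Blaschke selection theorem, applied here to the graphs of the
openings rather than to crack sets as in \cite{DT}.

\begin{lemma}\label{l:select}
Let $K\subset L^1(M;\RR^m)$ be compact. Every sequence of maps
$w_k\colon[0,T]\to K$ has a subsequence, not relabelled, with the following
property: if $s\in[0,T]$ and $w$ is a cluster point of $(w_k(s))_k$ in $K$,
then there are times $s_k\to s$ such that $w_k(s_k)\to w$ a.e.\ on $M$.
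\end{lemma}

\begin{proof}
The functions
\begin{equation*}
d_k(s,w):=\inf_{r\in[0,T]}\big(|r-s|+\|w_k(r)-w\|_{1,M}\big)
\end{equation*}
are uniformly bounded and $1$-Lipschitz on the compact space $[0,T]\times K$.
By the Arzel\`a--Ascoli theorem, after passing to a subsequence and
relabelling, there is a function $d$ with $|d_k-d|<2^{-k}$ on $[0,T]\times K$
for all $k$. If $w$ is a cluster point of $(w_k(s))_k$, then $d(s,w)=0$. So
for every $k$ there is $s_k$ with $|s_k-s|+\|w_k(s_k)-w\|_{1,M}<2^{-k}$. Then
$\sum_k|w_k(s_k)-w|$ is integrable, hence finite a.e.\ on $M$.
\end{proof}

The second lemma says that $I(\cdot,z)$ is differentiable uniformly with
respect to $z\in B$. It is a variant of \cite[Lemma~4.9]{DFT}; we prove it by a
device of Brezis and Lieb~\cite{BL}.

\begin{lemma}\label{l:unif}
For every $t\in D$,
\begin{equation*}
\omega_t(h):=\sup_{z\in B}\Big|\frac{I(t,z)-I(t-h,z)}{h}-P(t,z)\Big|\to0
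\quad\text{as }h\to0^+.
\end{equation*}
\end{lemma}

\begin{proof}
The difference quotients of $\langle\mathscr L(\cdot),z+\psi(\cdot)\rangle$
converge uniformly on $B$, because $\mathscr L$ and $\psi$ are strongly
differentiable at $t$. For the bulk term put $\Phi:=\nabla\dot\psi(t)$ and
$\Psi:=\nabla z+\nabla\psi(t)$, so that $\|\Psi\|_p\leq R$ with $R$ independent
of $z\in B$. As $\mathcal W$ is Lipschitz on bounded sets,
$\mathcal W(\nabla z+\nabla\psi(t-h))=\mathcal W(\Psi-h\Phi)+o(h)$ uniformly on
$B$. By the mean value theorem it remains to show that
\begin{equation}\label{e:unif}
\sup_{\|\Psi\|_p\leq R}
|\langle\partial\mathcal W(\Psi-h\Phi)-\partial\mathcal W(\Psi),\Phi\rangle|
\to0\quad\text{as }h\to0^+.
\end{equation}
Fix $\varepsilon>0$. For $0<h\leq1$ this supremum is at most
$\varepsilon R^p+\int_{\OM}\rho_h\,dx$, where
\begin{equation*}
\rho_h(x):=\sup_{\xi}\Big(
|\partial_\xi W(x,\xi-h\Phi(x))-\partial_\xi W(x,\xi)|\,|\Phi(x)|
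-\varepsilon|\xi|^p\Big)^+
\end{equation*}
is measurable, since rational matrices $\xi$ suffice. By \eqref{e:growth} and
the Young inequality, the expression in parentheses does not exceed
\begin{equation*}
C_\varepsilon\big(|\Phi(x)|^p+b(x)\big)-\tfrac{\varepsilon}{2}|\xi|^p .
\end{equation*}
Thus the functions $\rho_h$ have a common integrable majorant, and for a.e.\
$x$ only a bounded set of $\xi$, independent of $h$, contributes to
$\rho_h(x)$. Since $\partial_\xi W(x,\cdot)$ is uniformly continuous on bounded
sets, $\rho_h\to0$ a.e., and so $\int_{\OM}\rho_h\,dx\to0$. As $\varepsilon$ is
arbitrary, \eqref{e:unif} follows.
\end{proof}

\section{The discrete-time scheme and proof of the main result}

Let $z_0:=u_0-\psi(0)$, $E_0:=I(0,z_0)+\|\gamma_0\|_{1,M}$, and $t_k^i:=iT/k$.
Starting from $(z_k^0,\gamma_k^0):=(z_0,\gamma_0)$, for $i=1,\dots,k$ we choose
a solution $z_k^i$ of
\begin{equation}\label{e:min}
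\min_{z\in X_0}\big\{I(t_k^i,z)+\|\gamma_k^{i-1}\vee\phi([z])\|_{1,M}\big\}
\end{equation}
and put $\gamma_k^i:=\gamma_k^{i-1}\vee\phi([z_k^i])$. The functional in
\eqref{e:min} is finite at $z=0$ and coercive by \eqref{e:coerc}. It is
sequentially weakly lower semicontinuous by $(F_2)$, \eqref{e:lsc}, and the
Fatou lemma, since by $(F_1)$ the openings of a weakly convergent sequence
converge a.e.\ along a subsequence. Hence $z_k^i$ exists and
$\gamma_k^i\in L^1(M)^+$. Moreover $(z_k^i,\gamma_k^i)\in S(t_k^i)$: for $i=0$
this is the hypothesis, and for $i\geq1$ it follows from \eqref{e:min}, because
$\delta\geq\gamma_k^i\vee\phi([v])$ implies
$\delta\geq\gamma_k^{i-1}\vee\phi([v])$.

For $t\in[0,T]$ let $\tau_k(t)=t_k^i$ be the last node not exceeding $t$, and
put
\begin{equation*}
z_k(t):=z_k^i,\qquad\gamma_k(t):=\gamma_k^i,\qquad
\theta_k(t):=P(t,z_k(t)).
\end{equation*}
Then $\gamma_k$ is increasing in time and
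$(z_k(t),\gamma_k(t))\in S(\tau_k(t))$. In particular $z_k(t)\in B$ and
$|\theta_k|\leq g$.

Between consecutive nodes the function
$t\mapsto I(t,z_k(t))+\|\gamma_k(t)\|_{1,M}$ is absolutely continuous, with
derivative $\theta_k$. At a node $t_k^i$ it can only jump down, since its value
is the minimum \eqref{e:min}, while its left limit is the value of the same
functional at $z_k^{i-1}$. Therefore
\begin{equation}\label{e:discr}
I(t,z_k(t))+\|\gamma_k(t)\|_{1,M}\leq E_0+\int_0^t\theta_k\,ds
\quad\text{for every }t\in[0,T].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By $(F_1)$ the maps $w_k(t):=[z_k(t)]$ take their values in a fixed compact
subset of $L^1(M;\RR^m)$. From now on $k$ runs along the subsequence given by
Lemma~\ref{l:select}. Let $\theta(t):=\limsup_k\theta_k(t)$; this function is
measurable and $|\theta|\leq g$. For each $t\in[0,T]$, by the weak compactness
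of $B$ and $(F_1)$, we can choose $z(t)\in B$ and a further subsequence $k_j$,
depending on $t$, such that
\begin{gather*}
\theta_{k_j}(t)\to\theta(t),\qquad
z_{k_j}(t)\rightharpoonup z(t)\ \text{ weakly in }X,\\
[z_{k_j}(t)]\to[z(t)]\ \text{ in }L^1(M;\RR^m)\text{ and a.e.\ on }M.
\end{gather*}
We define $u(t):=z(t)+\psi(t)$ and
\begin{equation}\label{e:gamma}
\gamma(t):=\phi([z(t)])\vee\liminf_{k\to\infty}\gamma_k(t),
\end{equation}
where the lower limit is pointwise on $M$ and is taken over all $k$, not only
over the $k_j$. Clearly $\phi([z(t)])\leq\gamma(t)$ and
$(u(0),\gamma(0))=(u_0,\gamma_0)$.

Since $\phi([z_{k_j}(t)])\leq\gamma_{k_j}(t)$, we deduce from \eqref{e:lsc} and
\eqref{e:gamma} that
\begin{equation}\label{e:below}
\gamma(t)\leq\liminf_{j\to\infty}\gamma_{k_j}(t).
\end{equation}
We pass to the limit in \eqref{e:discr} along $k_j$, using the lower
semicontinuity of $I(t,\cdot)$ and the Fatou lemma, both on $M$ and on $[0,t]$.
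The result is
\begin{equation}\label{e:upper}
E(t):=I(t,z(t))+\|\gamma(t)\|_{1,M}\leq E_0+\int_0^t\theta\,ds .
\end{equation}
In particular $\gamma(t)\in L^1(M)^+$. We now check the three conditions of
Definition~\ref{d:evol}.

\smallskip
\emph{Global stability.} Fix $t$, and let $v\in X_0$ and $\delta\in L^1(M)^+$
satisfy $\delta\geq\gamma(t)\vee\phi([v])$. We test the stability of
$(z_k(t),\gamma_k(t))$ with $(v,\gamma_k(t)\vee\delta)$. As
$\gamma_k(t)\vee\delta+\gamma_k(t)\wedge\delta=\gamma_k(t)+\delta$, we get
\begin{equation*}
I(\tau_k(t),z_k(t))+\|\gamma_k(t)\wedge\delta\|_{1,M}
\leq I(\tau_k(t),v)+\|\delta\|_{1,M}.
\end{equation*}
By Remark~\ref{r:bounds}, replacing $\tau_k(t)$ with $t$ on both sides causes
an error which tends to $0$. By \eqref{e:below} we have
$\liminf_j(\gamma_{k_j}(t)\wedge\delta)\geq\gamma(t)$, so the Fatou lemma gives
\begin{equation}\label{e:limstab}
\limsup_{j\to\infty}I(t,z_{k_j}(t))+\|\gamma(t)\|_{1,M}
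\leq I(t,v)+\|\delta\|_{1,M}.
\end{equation}
By the lower semicontinuity of $I(t,\cdot)$, this proves
$(z(t),\gamma(t))\in S(t)$.

\smallskip
\emph{Irreversibility.} Let $s<t$. Since $[z(s)]$ is a cluster point of
$([z_k(s)])_k$, Lemma~\ref{l:select} provides times $s_k\to s$ such that
$[z_k(s_k)]\to[z(s)]$ a.e.\ on $M$, along the whole sequence. For large $k$ we
have $s_k<t$, hence $\phi([z_k(s_k)])\leq\gamma_k(s_k)\leq\gamma_k(t)$. By
\eqref{e:lsc},
\begin{equation*}
\phi([z(s)])\leq\liminf_{k\to\infty}\gamma_k(t)\leq\gamma(t).
\end{equation*}
Also $\liminf_k\gamma_k(s)\leq\liminf_k\gamma_k(t)\leq\gamma(t)$. Thus
$\gamma(s)\leq\gamma(t)$.

\smallskip
\emph{Energy balance.} Let $t\in D$ and $0<h<t$. The choice
$(v,\delta)=(z(t),\gamma(t))$ in \eqref{e:limstab} gives
$\limsup_jI(t,z_{k_j}(t))\leq I(t,z(t))$. Together with the lower
semicontinuity of $I(t-h,\cdot)$, this yields
\begin{align*}
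\theta(t)=\lim_{j\to\infty}P(t,z_{k_j}(t))
&\leq\limsup_{j\to\infty}
\frac{I(t,z_{k_j}(t))-I(t-h,z_{k_j}(t))}{h}+\omega_t(h)\\
&\leq\frac{I(t,z(t))-I(t-h,z(t))}{h}+\omega_t(h).
\end{align*}
Letting $h\to0^+$, we obtain $\theta(t)\leq P(t,z(t))$ by Lemma~\ref{l:unif}.
Since (a) and (b) have been proved, Lemma~\ref{l:lower} applies, and
\begin{equation}\label{e:squeeze}
\theta(t)\leq P(t,z(t))\leq\dot E(t)\quad\text{for a.e.\ }t .
\end{equation}
By \eqref{e:upper}, \eqref{e:squeeze}, and Lemma~\ref{l:lower} again,
\begin{equation*}
E(t)-E(0)\leq\int_0^t\theta\,ds\leq\int_0^t\dot E\,ds\leq E(t)-E(0)
\end{equation*}
for every $t\in[0,T]$. Hence $E$ is absolutely continuous and $\dot E=\theta$
a.e. Then \eqref{e:squeeze} gives $\dot E(t)=P(t,z(t))$ for a.e.\ $t$, which is
condition (c).
\end{proof}

\section{The linearly elastic case}

The same proof covers the variant of Theorem~\ref{t:main} considered in
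\cite[Section~7]{DMZ}. There $p=2$, $m=n$, and
$W(x,\xi)=A(x)\xi^{\rm sym}{\,:\,}\xi^{\rm sym}$, where $\xi^{\rm sym}$ is the
symmetric part of $\xi$ and $A$ is a measurable, bounded, uniformly positive
definite field of symmetric operators on symmetric matrices.

This density satisfies $(W_1)$, and $(W_2)$ with $a_0=0$. We have used $a_0>0$
only to obtain \eqref{e:coerc}, which now follows from the Korn inequality
$\|z\|_X\leq C\|(\nabla z)^{\rm sym}\|_2$ for $z\in X_0$. The latter holds on
$\OM$ for the same reason as the Poincar\'e inequality in $(F_1)$. Nothing else
changes.

\end{document}
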